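# Capacity-Achieving Codes of Polynomial Complexity for Finite-Field Matrix Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper addresses code design for the finite-field matrix channels that model noncoherent random linear network coding. Outside special cases, known efficient codes reach the capacity of these channels only in the limit of large fields or large matrices. We construct codes that achieve the exact capacity for every choice of parameters. Their complexity is polynomial in the matrix dimensions, the logarithm of the field size, and the reciprocal of the gap to capacity. The result covers the multiplicative channel with uniform-given-rank transfer matrix and its counterparts with random errors, and answers questions of Nóbrega, Silva, and Uchôa-Filho and of Blackburn and Claridge. For the multiplicative channel, we further show that efficient codes are almost as large as the best codes of the same length. With $n$ packets per channel use and $N$ channel uses, the total loss is $O(\sqrt n\,N^{1/2+\alpha})$ bits for any $\alpha>0$, whatever the packet length, field size, and rank distribution. The proof splits the channel exactly into a small channel acting on pivot positions and a linear erasure channel. A loss independent of the packet length is also obtained with errors and with arbitrarily distributed transfer matrices.

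**Index Terms**—Channel capacity, finite block length, finite-field matrix channel, noncoherent network coding, polar codes, subspace coding.

## I. Introduction

When the nodes of a network forward random linear combinations of their packets, the source and the sink are joined by a channel whose inputs and outputs are matrices [1]. A standard probabilistic model is

$$\mathbf Y=\mathbf G\mathbf X+\mathbf D\mathbf E. \tag{1}$$

The rows of $\mathbf X\in\mathbb F_q^{n\times\ell}$ and $\mathbf Y\in\mathbb F_q^{m\times\ell}$ are the transmitted and received packets, and the rows of $\mathbf E$ are uniformly random error packets. Neither terminal knows the transfer matrices $\mathbf G$ and $\mathbf D$. Without the error term, (1) is the *multiplicative matrix channel* (MMC).

Much is known about the capacity. Nóbrega, Silva, and Uchôa-Filho [2], generalizing [3], [4], considered the MMC in which $\mathbf G$ is *uniform given rank* (u.g.r.), meaning that matrices of equal rank are equally likely. They reduced its capacity to a convex program in $n+1$ variables and showed that it is the worst MMC with a given rank distribution. Blackburn and Claridge [5] obtained a similar program for channels with errors, and Yang *et al.* [6] studied arbitrary $\mathbf G$. Both [2] and [5] leave open the construction of efficient codes that achieve these capacities.

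Existing schemes fall into two groups. Those in the first group are efficient but do not, in general, reach the capacity. The codes of Montanari and Urbanke [7] and the error-trapping codes of [3] are optimal in the limit of large matrices, and the latter also for large fields. When the error rank is random, however, the trap is sized for its largest value, which loses a number of bits proportional to $\ell$. For the MMC, the codes of [8] and batched sparse codes [9] spend $n$ symbols of each packet on training. For a u.g.r. channel with long packets this costs only a few bits per matrix, but the cost does not vanish with the block length. The second group consists of codes for general discrete memoryless channels [10], [11]. They achieve capacity, but their complexity grows with the alphabet size, which here is $q^{n\ell}$.

We give codes that are both efficient and capacity-achieving. The first result (Theorem 2) applies to every channel of the form (1). It gives codes whose running time is quasi-linear in the block length and polynomial in $\ell$, $\log q$, and the length of a table describing the channel. For the channels of [2] and [5], this table has polynomially many entries.

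The second result concerns a fixed block length $N$. For the u.g.r. MMC, polynomial-time codes carry at most $O(\sqrt n\,N^{1/2+\alpha})$ fewer bits than the best code of any complexity, at essentially the same error probability (Theorem 3). A codeword contains $Nn\ell\log q$ bits, yet the loss depends on neither $\ell$ nor $q$. Independence of $\ell$ extends to all channels of the form (1) (Theorem 4).

Several ingredients come from earlier work. Theorem 2 combines multilevel coding [13], Gallager's mapping of uniform bits to nonuniform inputs [14], enumerative coding [15], and the polar codes of Guruswami, Riazanov, and Ye [12]. Guruswami, Nakkiran, and Sudan [16] used polar codes with an efficient predictor in a similar way for hidden Markov noise. What we add there is a recursion that computes the required posteriors. Theorems 3 and 4 rest on splitting each input into a *header* and a *payload*. For the MMC the header is the set of pivot positions, as in the minimum-distance codes of Etzion and Silberstein [17]; other layered schemes appear in [6], [18]. The new point is that this split loses no information, outcome by outcome, and confines the nonlinear part of the problem to $O(\log N)$ bits per matrix.

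Section II fixes notation and states the result we need on binary codes. Section III describes the channels, and Section IV works out a small example. The results are stated in Section V and proved in Section VI. Section VII lists some open questions.

## II. Notation and Background

Logarithms are to base 2, and $H_b$ is the binary entropy function. Distances between distributions are in total variation. The row and column spaces of a matrix $X$ are $\langle X\rangle$ and $\operatorname{col}X$. We put

$$\tau_\ell(s)=\prod_{i=0}^{s-1}(q^\ell-q^i).$$

This is the number of matrices with $\ell$ columns and a prescribed $s$-dimensional column space. The number of $s$-dimensional subspaces of $\mathbb F_q^\ell$ is ${\ell\brack s}=\tau_\ell(s)/\tau_s(s)$, and by [1, Lemma 4],

$$q^{s(\ell-s)}\le {\ell\brack s}<4q^{s(\ell-s)}. \tag{2}$$

Each subspace has a unique basis matrix in reduced row echelon form (RREF). Its *pivot set* is the set of columns containing the leading ones.

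A code of length $N$ uses the channel $N$ times. Error probabilities are averaged over equiprobable messages. The largest number of messages in a code of length $N$ with error probability at most $\delta$ is denoted by $M^*(N,\delta)$.

We use the following theorem on binary-input memoryless symmetric (BMS) channels.

**Lemma 1** ([12, Theorem 1.1]). *For each $\gamma\in(0,1/36)$ there is a power of two $\kappa$ with the following property. For every BMS channel of capacity $I$ and every sufficiently large power $N$ of $\kappa$, there is a binary linear code of length $N$ with rate at least $I-N^{-1/2+18\gamma}$ and block error probability at most $\exp(-N^\gamma)$. It can be constructed in time $N^{O(1)}$, and encoded and decoded in $O(N\log N)$ operations. All constants depend only on $\gamma$.*

We apply Lemma 1 only to explicitly given channels with $O(N)$ outputs. Its operations are counted at unit cost. All our other computations use $\mathbb F_q$ or rational numbers of polynomial length, and sampling routines run in expected polynomial time.

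## III. Channel Model

Throughout, $W(Y|X)$ is a memoryless channel from $\mathbb F_q^{n\times\ell}$ to $\mathbb F_q^{m\times\ell}$, with $\max\{n,m\}\le\ell$.

*Definition:* The channel is *invariant* if $W(Y\Phi|X\Phi)=W(Y|X)$ for all invertible $\Phi$. It is *isotropic* if, in addition, $W(SY|S'X)=W(Y|X)$ for all invertible $S$ and $S'$.

Channel (1) is invariant for every joint distribution of $(\mathbf G,\mathbf D)$, provided that $\mathbf X$, $(\mathbf G,\mathbf D)$, and $\mathbf E$ are independent. The following channels are isotropic:

- the u.g.r. MMC of [2];
- the channel $\mathbf Y=\mathbf G(\mathbf X+\mathbf Z)$ of [3], [5], with $\mathbf G$ uniform invertible and $\mathbf Z$ u.g.r.;
- the channel $\mathbf Y=\mathbf G\mathbf X+\mathbf Z$, with $\mathbf G$ and $\mathbf Z$ independent and u.g.r.

For a pair $(X,Y)$, let $\mathcal A=\operatorname{col}X$, $\mathcal B=\operatorname{col}Y$, and $\mathcal C=\operatorname{col}\left[\begin{smallmatrix}X\\Y\end{smallmatrix}\right]$. Denote their dimensions by $u$, $v$, and $s$, and let

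$$w=u+v-s=\dim(\langle X\rangle\cap\langle Y\rangle).$$

Matrices of the same size with the same column space differ by an invertible right factor. Hence an invariant channel has the form

$$W(Y|X)=p(\mathcal C|\mathcal A)\,\frac{\tau_\ell(u)}{\tau_\ell(s)}, \tag{3}$$

where $p(\mathcal C|\mathcal A)$ is the conditional distribution of $\mathcal C$. We call the list of these probabilities, one for each subspace $\mathcal C\subseteq\mathbb F_q^{n+m}$, the *table* of the channel. By (3), the same table defines a channel for every packet length of at least $n+m$. Isotropy is a property of the table alone.

For an isotropic channel, $W(Y|X)$ depends only on $(u,v,w)$. Counting the outputs with given $(v,w)$ yields

$$W(Y|X)=\frac{p(v,w|u)}{\tau_m(v)\,q^{(u-w)(v-w)}{u\brack w}{\ell-u\brack v-w}}. \tag{4}$$

In this case we take the table to be the much shorter list of the numbers $p(v,w|u)$. For the first two examples above, it is efficiently computable from the rank distribution by [2, Theorem 3] and [5, Section 3]. In particular, for the u.g.r. MMC we have $w=v$, and $\langle\mathbf Y\rangle$ is a uniform subspace of $\langle X\rangle$ whose dimension has a known distribution $p(v|u)$.

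Tables have rational entries. The *size* $\sigma$ of a channel is $\ell+\log q$ plus the bit length of its table.

The *class* of an input is its column space. In an isotropic channel, every input of rank $u$ has the same output distribution as one whose first $u$ rows are independent and whose other rows are zero. We then use only such inputs, and identify classes with ranks. The number $J$ of classes is thus $n+1$ for an isotropic channel, and the number of subspaces of $\mathbb F_q^n$ otherwise.

Averaging over $\Phi$ and using concavity shows that some capacity-achieving input is uniform within each class (cf. [2], [5], [6]). For any input that is uniform within classes, the output distribution is

$$Q(Y)=p(\mathcal B)/\tau_\ell(v), \tag{5}$$

where $p(\mathcal B)$ is determined by the table and the class probabilities.

The *composition* of a sequence of $N$ inputs is the vector $t=(t_a)$, where $t_a$ counts the inputs of class $a$. Let $Q_t$ be the distribution (5) for the class probabilities $t_a/N$, and define

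$$\imath_t(X,Y)=\log\frac{W(Y|X)}{Q_t(Y)}.$$

By invariance, the distribution of $\imath_t(X,\mathbf Y)$ depends only on the class of $X$. Therefore the sum $\mathbf\Sigma_t=\sum_{i=1}^N\imath_t(X_i,\mathbf Y_i)$ has the same distribution for all input sequences of composition $t$. For $0\le\delta\le1/2$ and $N\ge3$, let

$$\theta(t,\delta)=\max\{\theta:\Pr[\mathbf\Sigma_t<\theta]\le\delta+N^{-2}\}. \tag{6}$$

## IV. Motivating Example

Take $q=2$, $n=2$, $m=1$, and $\ell=3$. Let $\mathbf G$ be a uniform nonzero row vector, and use inputs of rank 2. The transmitter picks one of the seven lines of the Fano plane, and the receiver sees a random point on it. The uniform input gives $\log(7/3)\approx1.222$ bits per use, whereas training, with $X=[\,I\ \ {*}\,]$, gives 1 bit.

Sort the inputs by their pivot set $x$, and call the free entries of the RREF the payload. The pivot set $o$ of the output is the first element of $x$ with probability $2/3$, and the second otherwise, whatever the payload. A receiver that knows $x$ obtains $e$ independent linear equations in the payload, as follows.

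| $x$ | RREF | $\Pr[x]$ | $e$ (first pivot) | $e$ (second pivot) |
|---|---|---|---|---|
| $\{1,2\}$ | $[1\,0\,{*}\,;\,0\,1\,{*}]$ | $4/7$ | 1 | 1 |
| $\{1,3\}$ | $[1\,{*}\,0\,;\,0\,0\,1]$ | $2/7$ | 1 | 0 |
| $\{2,3\}$ | $[0\,1\,0\,;\,0\,0\,1]$ | $1/7$ | 0 | 0 |

The payload carries $16/21\approx0.762$ bits on average, and the channel $x\to o$ carries the remaining $0.460$ bits. In fact, for each of the six possible outcomes,

$$\log\frac{\Pr[o|x]}{\Pr[o]}+e=\log\frac73 .$$

We will see that such an identity holds for every u.g.r. MMC. Moreover, only polynomially many pivot sets matter, however large the matrices are.

## V. Main Results

In this section, $\alpha\in(0,1/2)$ is arbitrary, and $c$ and the degrees of all polynomials depend only on $\alpha$. The construction algorithms are randomized and succeed with probability at least $1-1/N$. The codes they produce have deterministic encoders and decoders.

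**Theorem 2.** *Consider an invariant channel of size $\sigma$ and capacity $C$, and let $N\ge(\log(4n\ell\log q))^c$. In time $\operatorname{poly}(N,\sigma)$ one can construct a code of length $N$ with error probability at most $1/N$ and rate at least*

$$C-c\,(n\ell\log q)\,N^{-1/2+\alpha}$$

*bits per channel use. Encoding and decoding take time $N\cdot\operatorname{poly}(\sigma,\log N)$.*

*Remark:* A gap of $\varepsilon\le1$ bits is reached at block length $O((n\ell\log q/\varepsilon)^{2/(1-2\alpha)})$. For the channels of [2] and [5], all running times are then polynomial in $n$, $m$, $\ell$, $\log q$, $1/\varepsilon$, and the bit length of the rank distribution.

The loss in Theorem 2 grows with the size of the matrices. For the MMC, this can be almost entirely avoided.

**Theorem 3.** *Consider a u.g.r. MMC of size $\sigma$, and let $N\ge c$ and $0\le\delta\le1/2$. There is a composition $t$, given which one can construct a code of length $N$ with error probability at most $\delta+1/N$ and $M$ messages, where*

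$$\log M\ \ge\ \log M^*(N,\delta)-c\,\sqrt n\,N^{1/2+\alpha}.$$

*Construction, encoding, and decoding take time $\operatorname{poly}(N,\sigma)$.*

*Remark:* The composition consists of $n+1$ integers. Given any composition $t$, the same algorithm attains $\log M\ge\theta(t,\delta)-c\sqrt n\,N^{1/2+\alpha}$. For fixed $n$, all compositions can be tried in polynomial time. If the comparison is restricted to constant-rank codes, there are only $n+1$ compositions to try. The proof then applies with $J=1$, so the loss is $cN^{1/2+\alpha}$.

*Remark:* With full-rank inputs, $\imath_t$ is within 2 bits of $\mathbf r(\ell-n)\log q$, where $\mathbf r=\operatorname{rank}\mathbf G$. The fluctuations of $\mathbf\Sigma_t$, which limit every code with such inputs, are then of order $(\ell-n)\log q\,\sqrt{N\operatorname{Var}\mathbf r}$. For long packets and random rank, the loss in Theorem 3 is much smaller than this second-order term.

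We next allow errors and arbitrary transfer matrices.

**Theorem 4.** *For every invariant channel with $J$ classes and every $N\ge(\log(4nm\log q))^c$, the conclusion of Theorem 3 holds with*

$$\log M\ \ge\ \log M^*(N,\delta)-c\,\sqrt J\;n(n+m)(\log q)\,N^{1/2+\alpha}.$$

Finally, the codes for the u.g.r. MMC can be used when only the rank distribution is known.

**Corollary 5.** *Let the transfer matrices $\mathbf G_1,\dots,\mathbf G_N$ of a multiplicative channel have i.i.d. ranks, independent of the message. They may otherwise depend on each other, on the code, and on the message. With private randomization at each terminal, the codes of Theorems 2 and 3 have the same error probability as on the u.g.r. MMC with that rank distribution.*

*Remark:* Our codes therefore also achieve the capacity of the arbitrarily varying channel of [20], which equals the u.g.r. capacity. Nor is the exact rank distribution needed. An estimate within distance $N^{-2}$ is obtained from polynomially many simulations of a network, and it changes the error probability of any code of length $N$ by at most $1/N$.

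## VI. Proofs

Implied constants depend only on $\alpha$. We begin with a coding lemma for channels with large alphabets.

*Definition:* Let $P$ be an input distribution for a channel $W$ with a totally ordered input alphabet, identified with $\{0,\dots,A-1\}$. The pair $(P,W)$ is *$T$-tractable* if, in time $T$, one can sample from $W(\cdot|x)$ and compute exactly

$$F(x)=\sum_{x'<x}P(x'),\qquad F(x,y)=\sum_{x'<x}P(x')W(y|x'),$$

for any $0\le x\le A$ and any output $y$.

**Lemma 6.** *Let $(P,W)$ be $T$-tractable, with $A\le2^b$ and $b\ge1$. Let $N\ge(\log4b)^c$ and $k=\lceil b+5\log N\rceil$. In time $\operatorname{poly}(N,T,b)$, with probability at least $1-2^{-N}$, one can construct a family of codes of length $N$, indexed by a dither in $\{0,1\}^{k\times N}$, such that:*

1. *all codes carry the same number of bits, which is at least $NI(P,W)-O(kN^{1/2+\alpha})$;*
2. *for a uniform dither and message, the error probability is at most $N^{-3}$, and the codeword is within distance $N^{-4}$ of $P^N$;*
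3. *only symbols in the support of $P$ are used, and encoding and decoding take time $N\cdot\operatorname{poly}(T,k)$.*

The proof is in the Appendix. The next lemma shows that it applies to matrix channels.

**Lemma 7.** *Let $W$ be an invariant channel, and let $P$ be uniform within classes, with rational class probabilities. Then $(P,W)$ is $T$-tractable on an alphabet of at most $2q^{n\ell}$ symbols, with $T$ polynomial in $\sigma$ and the bit length of the class probabilities.*

*Proof:* Suppose first that $W$ is isotropic. Take as inputs the pairs $(u,R)$ with $R\in\mathbb F_q^{u\times\ell}$. Order them by $u$, and then lexicographically, row by row. Matrices $R$ of deficient rank have probability zero.

Fix $Y$, and let $V=\langle Y\rangle$ have dimension $v$. By (4), the weight $P(u,R)W(Y|R)$ of a full-rank $R$ is a known function $f_u(w)$ of $w=\dim(\langle R\rangle\cap V)$.

Suppose that the first $i$ rows are fixed and independent, and that their span $U_i$ meets $V$ in dimension $w$. A next row in $(U_i+V)\setminus U_i$ raises $w$ by one. A next row outside $U_i+V$ leaves $w$ unchanged. Hence the total weight $g_u(i,w)$ of all completions satisfies $g_u(u,w)=f_u(w)$ and

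$$g_u(i,w)=(q^{i+v-w}-q^i)\,g_u(i+1,w+1)+(q^\ell-q^{i+v-w})\,g_u(i+1,w).$$

Now consider the inputs that precede $(u,R)$. Each $u'<u$ contributes $g_{u'}(0,0)$. Group the other inputs by the first row, say row $i+1$, in which they differ from $R$. The group contributes zero if the first $i$ rows of $R$ are dependent. Otherwise it contributes

$$[\chi(U_i+V)-\chi(U_i)]\,g_u(i+1,w+1)+[\chi(\mathbb F_q^\ell)-\chi(U_i+V)]\,g_u(i+1,w),$$

where $\chi(S)$ is the number of vectors of the subspace $S$ that precede row $i+1$ of $R$.

To compute $\chi(S)$, group these vectors by the first coordinate $j$ at which they differ from that row. The vectors of $S$ with a given prefix of length $j-1$ form an affine subspace, or the empty set. On such a subspace, coordinate $j$ is either constant or equidistributed. Gaussian elimination therefore gives each count in time $\operatorname{poly}(\ell,\log q)$. This computes $F(x,y)$. The same procedure with $V=\{0\}$ and weights $P(u,R)$ computes $F(x)$.

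To sample an output, draw $(v,w)$ from the table. Choose a uniform $w$-dimensional subspace of $\langle R\rangle$, and add $v-w$ uniform vectors that are independent modulo $\langle R\rangle$. Output a uniform matrix with the resulting row space.

For a general invariant channel, order the inputs column by column. By (3), the weight $P(X)W(Y|X)$ depends only on $\mathcal C$. The total weight of all completions of the first $j$ columns of $X$ thus depends only on $j$ and on the span of the first $j$ columns of $\left[\begin{smallmatrix}X\\Y\end{smallmatrix}\right]$. These weights are computed by backward recursion in $j$, and predecessors are grouped by their first differing column. The number of states at each step, and the number $q^n$ of possible next columns, are both at most the length of the table. To sample, draw $\mathcal C$ and complete each column of $X$ uniformly to a vector of $\mathcal C$. Repeat the completion until the columns span $\mathcal C$, which happens with probability above $1/4$. ∎

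*Proof of Theorem 2:* By (3)–(5), the mutual information is a concave function of the $J$ class probabilities that can be evaluated in polynomial time. Convex optimization [21] gives class probabilities of bit length $\operatorname{poly}(\sigma,\log N)$ whose mutual information is at least $C-1/N$. Apply Lemmas 7 and 6 with $b=n\ell\log q+1$, using $\alpha/2$ in place of $\alpha$ to absorb the term $\log N$ in $k$. By Markov's inequality, a random dither gives error probability at most $1/N$, except with probability $N^{-2}$. ∎

We turn to the finite-length results. The converse is the usual information-density bound [19], applied to one composition.

**Lemma 8.** *For $N\ge3$ and $0\le\delta\le1/2$, some composition $t$ satisfies*

$$\theta(t,\delta)\ge\log M^*(N,\delta)-2\sqrt{JN}-6\log N .$$

*Proof:* Take an optimal code, and group its messages by the composition of their codewords. Since $H_b(x)\le2\sqrt{x(1-x)}$, there are at most $\binom{N+J}{N}\le2^{2\sqrt{JN}}$ groups. The groups with fewer than $M^*N^{-3}2^{-2\sqrt{JN}}$ messages contain at most a fraction $N^{-3}$ of all messages. Hence some group, of composition $t$, has $M'\ge M^*N^{-3}2^{-2\sqrt{JN}}$ messages and error probability at most $\delta/(1-N^{-3})\le\delta+2N^{-3}$.

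Let $\theta=\log M'-3\log N$. On the event $\mathbf\Sigma_t<\theta$, the probability of each output sequence is at most $2^\theta$ times its probability under $Q_t^N$. The decoding sets are disjoint, so the probability that decoding is correct and $\mathbf\Sigma_t<\theta$ is at most $2^\theta/M'=N^{-3}$. Thus $\Pr[\mathbf\Sigma_t<\theta]\le\delta+3N^{-3}\le\delta+N^{-2}$. ∎

The next definition abstracts the example of Section IV. From now on, $N$ and $t$ are fixed, and only classes with $t_a>0$ are considered.

*Definition:* A *splitting* with parameter $\Lambda\ge\log N$ consists of the following.

- A header alphabet of at most $2^{2\Lambda}$ symbols, with a distribution $\pi_a$ for each class $a$. The supports are disjoint, and all nonzero probabilities are at least $2^{-\Lambda}$.
- A header channel $W_0(o|x)$ that is tractable in polynomial time for every rational mixture of the $\pi_a$.
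- An input $X(x,z)$ of class $a$, computable in polynomial time, for each header $x$ in the support of $\pi_a$ and each payload $z\in\mathbb F_q^{n\times\ell}$.

Let $P=\sum_a(t_a/N)\pi_a$, let $Q_0$ be the corresponding output distribution of $W_0$, and put $\imath_0(x,o)=\log[W_0(o|x)/Q_0(o)]$. When $X=X(x,z)$ is sent, we require that $\mathbf Y$ can be coupled with a pair $(\mathbf o,\mathbf L)$, where $\mathbf L$ is a linear map on payloads. The distribution of this pair must not depend on $z$, and $\mathbf o$ must have distribution $W_0(\cdot|x)$. With probability at least $1-N^{-7}$, the following must hold:

(a) fixed polynomial-time algorithms recover $\mathbf o$ from $\mathbf Y$, and $(\mathbf L,\mathbf Lz)$ from $(\mathbf Y,x)$;

(b) $\imath_t(X,\mathbf Y)\le\imath_0(x,\mathbf o)+(\operatorname{rank}\mathbf L)\log q+64/N$.

**Lemma 9.** *Given a splitting with $N\ge(\log4\Lambda)^c$, one can construct a code with error probability at most $\delta+1/N$ and*

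$$\log M\ge\theta(t,\delta)-O(\sqrt J\,\Lambda N^{1/2+\alpha}).$$

*Construction, encoding, and decoding take polynomial time.*

*Proof:* We describe a random code, bound its average error probability, and then select a good sample.

*Headers.* Let $t'_a=\max\{0,\lfloor t_a-4\sqrt{t_a\ln N}\rfloor\}$ and $N_0=\sum_at'_a$. By the Cauchy–Schwarz inequality, $N-N_0\le5\sqrt{JN\ln N}$. If $N_0<N/2$, reset all $t'_a$ and $N_0$ to zero. In either case,

$$N_1:=N-N_0\le10\sqrt{JN\ln N}.$$

If $N_0>0$, let $P'=\sum_a(t'_a/N_0)\pi_a$ and $I_0=I(P',W_0)$. Generate the first $N_0$ headers with the code of Lemma 6 for $(P',W_0)$, using a uniform dither. This carries $N_0I_0-O(\Lambda N^{1/2+\alpha})$ bits with error probability $O(N^{-3})$. If $N_0=0$, omit this step and put $I_0=0$.

Say that *overflow* occurs if some class $a$ is used more than $t_a$ times. For i.i.d. headers from $P'$, the count of class $a$ is binomial with mean $t'_a$. By Bernstein's inequality, it exceeds $t_a$ with probability at most $\exp(-(t_a-t'_a)^2/2t_a)\le N^{-8}$ when $t'_a>0$, and it is zero otherwise. At most $N$ classes occur, so overflow has probability $O(N^{-3})$.

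Without overflow, choose the last $N_1$ headers by a fixed rule that makes the composition exactly $t$. These headers are determined by the first $N_0$, so the receiver learns them too. Overflow is counted as an error.

*Information in the headers.* Every header $x$ that is used has $P(x)\ge2^{-\Lambda}/N\ge2^{-2\Lambda}$. Since $Q_0(o)\ge P(x)W_0(o|x)$, this gives $\imath_0\le2\Lambda$. Also, $\Pr[\imath_0<-y\mid x]\le2^{-y}$ for every $y$.

If $N_0>0$, then $N_0P'\le NP$ pointwise. The output distribution $Q_0'$ induced by $P'$ therefore satisfies $Q_0'\le(N/N_0)Q_0$. Under $P'$,

$$\mathbb E[\imath_0]=I_0+D(Q_0'\|Q_0)\le I_0+\log(N/N_0)\le I_0+2N_1/N_0 .$$

Replacing $\imath_0$ by $\max\{\imath_0,-2\Lambda\}$ raises this mean by at most $2^{-2\Lambda}/\ln2\le2N^{-2}$. Apply Hoeffding's inequality to the clipped variables for the first $N_0$ headers, and use $\imath_0\le2\Lambda$ for the others. Except with probability $O(N^{-3})$,

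$$\sum_{i=1}^N\imath_0(\mathbf x_i,\mathbf o_i)\le N_0I_0+\Delta, \tag{7}$$

where $\Delta=2N_1+1+4\Lambda\sqrt{2N\ln N}+2\Lambda N_1=O(\Lambda\sqrt{JN\log N})$.

*Payloads.* Put

$$\xi=\theta(t,\delta)-N_0I_0-\Delta-64,\qquad g=\lfloor3\log_qN\rfloor,\qquad K=\max\{0,\lceil\xi/\log q\rceil-g\}.$$

A second message, in $\mathbb F_q^K$, is mapped to the $N$ payloads by a uniformly random linear map $\mathbf\Gamma$. The receiver first decodes the headers. It then obtains the maps $\mathbf L_i$ and the values $\mathbf L_i\mathbf z_i$ by (a), and solves the resulting linear system.

Without overflow, the transmitted sequence has composition $t$. By (6), the event that there is no overflow and $\sum_i\imath_t<\theta(t,\delta)$ has probability at most $\delta+N^{-2}$. Exclude this event, overflow, a header decoding error, and any failure of (a), (b), or (7). Then $\mathbf e=\sum_i\operatorname{rank}\mathbf L_i$ satisfies $\mathbf e\log q\ge\xi$. Since $\mathbf e$ is an integer, either $K=0$ or $\mathbf e\ge K+g$.

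The distribution of $\mathbf L_i$ does not depend on the payload, so $\mathbf\Gamma$ is independent of $(\mathbf L_1,\dots,\mathbf L_N)$. Given these maps, each nonzero message vector is sent into their joint kernel with probability $q^{-\mathbf e}$. When $\mathbf e\ge K+g$, the solution thus fails to be unique with probability at most

$$\frac{q^K-1}{q-1}\,q^{-K-g}\le2q^{-g-1}\le2N^{-3}.$$

Altogether, the average error probability is at most $\delta+N^{-2}+O(N^{-3})\le\delta+1/(4N)$. Moreover, $K\log q\ge\xi-3\log N$. Adding the bits carried by the headers cancels the term $N_0I_0$ in $\xi$ and gives the stated bound on $\log M$.

*Selection.* By Markov's inequality, a random choice of dither and $\mathbf\Gamma$ has error probability at most $\delta+1/(2N)$ with probability at least $1/(4N)$. The value of $K$ need not be computed. For each integer $K$ from $0$ to $Nn\ell$, draw $4N^2$ codes, and estimate each error probability to within $1/(4N)$ by simulation. Output the largest code whose estimate is at most $\delta+3/(4N)$. With polynomially many simulations, the whole procedure succeeds with probability at least $1-1/N$. ∎

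It remains to find splittings. The first one uses pivot sets.

**Lemma 10.** *For $N\ge64$ and any composition, the u.g.r. MMC has a splitting with $\Lambda=2\log N+2$.*

*Proof:* For $S,S'\subseteq\{1,\dots,\ell\}$, let $\nu(S,S')$ be the number of pairs $(j,j')\in S\times S'$ with $j<j'$. Write $\bar S$ for the complement of $S$.

*Headers.* A header of class $u$ is a pivot set $x$ with $|x|=u$. An RREF matrix with this pivot set has $\nu(x,\bar x)=u(\ell-u)-d(x)$ free entries, where $d(x)=\nu(\bar x,x)$. By (2), the pivot set of a uniform $u$-dimensional subspace has distribution

$$\pi_u^\circ(x)=\frac{q^{\nu(x,\bar x)}}{{\ell\brack u}},\qquad \tfrac14q^{-d(x)}\le\pi_u^\circ(x)\le q^{-d(x)}.$$

Record, for each pivot, the number of non-pivot columns to its left. These numbers form an integer partition of $d(x)$, which determines $x$ when $u$ is fixed. The generating function of partitions gives

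$$\sum_{|x|=u}q^{-d(x)/2}\le\prod_{i\ge1}(1-2^{-i/2})^{-1}<32. \tag{8}$$

Keep only the headers with $q^{d(x)}\le N^2$. By (8), there are at most $32N$ of them in each class, and the discarded ones have total probability at most $32/N$. Let $\pi_u$ be $\pi_u^\circ$ conditioned on the kept headers. Then $\pi_u(x)\ge1/(4N^2)=2^{-\Lambda}$. At most $N$ classes occur, so the alphabet has at most $32N^2$ symbols, and it can be listed by enumerating partitions.

Let $R$ be the $u\times\ell$ RREF matrix with pivot set $x$ whose free entries are copied from the same positions of $z$. The input $X(x,z)$ is $R$ padded with zero rows.

*The two channels.* The output row space is $\langle\mathbf AR\rangle$, where $\mathbf A$ is the RREF basis of a uniform subspace of $\mathbb F_q^u$ whose dimension has distribution $p(v|u)$. The distribution of $\mathbf A$ depends only on $u$.

The product $\mathbf AR$ is again in RREF, so the receiver obtains it by reducing $\mathbf Y$. Its pivot set $\mathbf o$ consists of the elements of $x$ selected by the pivots of $\mathbf A$. For $o\subseteq x$ with $|o|=v$, exactly $q^{\nu(o,x\setminus o)}$ matrices $A$ lead to $o$. Hence

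$$W_0(o|x)=p(v|u)\,\frac{q^{\nu(o,x\setminus o)}}{{u\brack v}}, \tag{9}$$

whatever the payload. This channel is tractable by direct summation over the header alphabet.

The columns of $\mathbf AR$ indexed by $x$ form $\mathbf A$. A receiver that knows $x$ therefore knows $\mathbf A$, and the remaining columns are a known linear function $\mathbf Lz$ of the payload. For $j\notin x$, column $j$ of $R$ is free in its first $i$ entries and zero below, where $i$ is the number of elements of $x$ smaller than $j$. The first $i$ columns of $\mathbf A$ have rank equal to the number of pivots among them, which is the number of elements of $\mathbf o$ smaller than $j$. Distinct columns involve distinct payload entries, so

$$\operatorname{rank}\mathbf L=\nu(\mathbf o,\bar x). \tag{10}$$

This proves (a).

*The identity.* Let $Q_0^\circ$ be the output distribution of $W_0$ when the untruncated $\pi_u^\circ$ are used. It is the distribution of the pivot set of $\langle\mathbf Y\rangle$ under $Q_t$. Since $\langle\mathbf Y\rangle$ is then uniform given its dimension,

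$$Q_0^\circ(o)=p(v)\,\frac{q^{\nu(o,\bar o)}}{{\ell\brack v}}.$$

Now $\nu(o,\bar o)=\nu(o,x\setminus o)+\nu(o,\bar x)$. Combining this with (4), (9), and (10) gives

$$\imath_t(X,\mathbf Y)=\log\frac{p(v|u){\ell\brack v}}{p(v){u\brack v}}=\log\frac{W_0(\mathbf o|x)}{Q_0^\circ(\mathbf o)}+(\operatorname{rank}\mathbf L)\log q. \tag{11}$$

Finally, $\pi_u\le\pi_u^\circ/(1-32/N)$ implies $Q_0^\circ\ge(1-32/N)Q_0$. Since $-\log(1-32/N)\le64/N$, property (b) follows from (11). ∎

In the presence of errors, we use the first few columns as the header.

**Lemma 11.** *For $N\ge2$ and any composition, every invariant channel has a splitting with $\Lambda=O(n(n+m)\log q\,\log N)$.*

*Proof:* Let $h=\min\{\ell,\ n+m+\lceil7\log_qN\rceil\}$ and $\Lambda=nh\log q+\log N$. Headers of class $\mathcal A$ are the $n\times h$ matrices with column space $\mathcal A$, with the uniform distribution. Let $W_0$ be the channel with the same table and packet length $h$. It is tractable by Lemma 7. If $h=\ell$, take $X(x,z)=x$, $\mathbf o=\mathbf Y$, and $\mathbf L=0$.

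Suppose that $h<\ell$. Fix an $n\times u$ matrix $B$ whose columns are a basis of $\mathcal A$. Let $Z$ be the upper left $u\times(\ell-h)$ block of $z$, and set

$$X(x,z)=[\,x\quad BZ\,].$$

The space $\mathcal C$ has distribution $p(\cdot|\mathcal A)$, whatever the payload. Given $\mathcal C$, the output is uniform among the matrices $Y$ for which the columns of $\left[\begin{smallmatrix}X\\Y\end{smallmatrix}\right]$ span $\mathcal C$. There are at most $q^{(s-u)\ell}$ such matrices.

Let $\mathcal E$ be the event that the first $h$ columns already span $\mathcal C$. There are $\tau_h(s)/\tau_h(u)$ choices of the first $h$ columns of $Y$ with this property, and each has $q^{(s-u)(\ell-h)}$ extensions. Hence

$$\Pr[\mathcal E\mid\mathcal C]\ge\prod_{i=u}^{s-1}(1-q^{i-h})\ge1-q^{s-h}\ge1-N^{-7}.$$

Given $\mathcal C$ and $\mathcal E$, the first $h$ columns of $\mathbf Y$ are uniform over these choices. This is also the distribution of the output of $W_0$ given $\mathcal C$. On $\mathcal E$, let $\mathbf o$ be these columns. Otherwise, draw $\mathbf o$ afresh from the same distribution. Then $\mathbf o\sim W_0(\cdot|x)$, and the distribution of $(\mathbf o,\mathcal C)$ does not depend on $z$.

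On $\mathcal E$, a receiver that knows $x$ can compute $\mathcal C$. Each later column of $\mathbf Y$ determines the corresponding column of $X$ modulo

$$\mathcal K=\{\mathbf k\in\mathbb F_q^n:(\mathbf k,0)\in\mathcal C\},$$

which is a subspace of $\mathcal A$ of dimension $s-v$. Let $\mathbf L$ send $z$ to the columns of $BZ$ modulo $\mathcal K$. Its rank is $(u-s+v)(\ell-h)=w(\ell-h)$, and (a) holds.

By (3) and (5), on $\mathcal E$ we have

$$\imath_t(X,\mathbf Y)-\imath_0(x,\mathbf o)=\log\frac{\rho(u)\rho(v)}{\rho(s)},\qquad\rho(j)=\frac{\tau_\ell(j)}{\tau_h(j)}.$$

For $j\le n+m$,

$$q^{j(\ell-h)}\le\rho(j)\le\frac{q^{j(\ell-h)}}{1-N^{-7}}.$$

The difference is therefore at most $w(\ell-h)\log q+4N^{-7}$, which gives (b). ∎

*Proof of Theorems 3 and 4:* Take the composition given by Lemma 8. Apply Lemma 9, with $\alpha/2$ in place of $\alpha$, to the splitting of Lemma 10 or Lemma 11, respectively. For Theorem 3, $J=n+1$. The factor $\log N$ in $\Lambda$ is absorbed by $N^{\alpha/2}$. For large enough $c$, the hypotheses on $N$ imply those of the lemmas. ∎

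*Proof of Corollary 5:* Following [2], the transmitter multiplies its $i$th matrix on the left by $\mathbf S_i$, and the receiver multiplies its $i$th matrix on the left by $\mathbf S_i'$. These matrices are uniform invertible, and independent of each other, of the message, and of the transfer matrices. Condition on the message and on all the $\mathbf G_i$. The matrices $\mathbf S_i'\mathbf G_i\mathbf S_i$ are then independent, and each is uniform among the matrices with the rank of $\mathbf G_i$ [2, Theorem 2]. Since the ranks are i.i.d. and independent of the message, the resulting channel is the memoryless u.g.r. MMC. ∎

## VII. Conclusions

The exact capacity of the matrix channels of noncoherent network coding can be achieved with complexity polynomial in the size of the channel. For the u.g.r. MMC, identity (11) gives more. Everything that depends on the packet length and the field size can be handled by linear algebra, and the remaining problem has a small alphabet. As a result, efficient codes come within $O(\sqrt n\,N^{1/2+\alpha})$ bits of the best code.

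Some limitations remain. The constructions are randomized, and the constants inherited from Lemma 1 are large. When the channel is fixed and $N\to\infty$, the loss $N^{1/2+\alpha}$ exceeds the second-order term, so we do not obtain the optimal dispersion in that limit. We do not know how to find the best composition in time polynomial in $n$, although Theorem 2 does not need it. It would also be interesting to remove the dependence on $q$ from Theorem 4.

## Appendix: Multilevel Coding for Tractable Channels

*Proof of Lemma 6:* We first extend Lemma 1 to all large lengths. Choose $\gamma\le\alpha/18$. Expand $N$ in base $\kappa$, and use one code for each power of $\kappa$ in the expansion, counted with multiplicity. Leave the powers below $\sqrt N$ unused; they total less than $\kappa\sqrt N$ positions. For a BMS channel of capacity $I$, this gives dimension $NI-O(N^{1/2+\alpha})$ and error probability at most $\exp(-N^{\gamma/3})$.

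*Mapping bits to inputs.* For $\omega\in[0,1)$, let $\varphi(\omega)$ be the symbol $x$ with $F(x)\le\omega<F(x+1)$. It has positive probability and is found by binary search.

In the *ideal* experiment, $\boldsymbol\omega$ is uniform, $\mathbf b=(\mathbf b_1,\dots,\mathbf b_k)$ consists of its first $k$ binary digits, and $\mathbf x=\varphi(\boldsymbol\omega)$ is sent, with output $\mathbf y$. In the *actual* experiment, $\varphi(0.\mathbf b_1\cdots\mathbf b_k)$ is sent instead. The two inputs differ with probability at most $A2^{-k}\le N^{-5}$. By Fano's inequality, $H(\mathbf x|\mathbf b)=O(k/N)$. Thus, in the ideal experiment,

$$\sum_{j=1}^k\bigl[1-H(\mathbf b_j\mid\mathbf y,\mathbf b_1,\dots,\mathbf b_{j-1})\bigr]=I(\mathbf b;\mathbf y)\ge I(P,W)-O(k/N). \tag{12}$$

For dyadic $\omega<1$ and $x=\varphi(\omega)$, we also have

$$\Pr[\boldsymbol\omega<\omega,\ \mathbf y=y]=F(x,y)+\frac{\omega-F(x)}{F(x+1)-F(x)}\,\bigl[F(x+1,y)-F(x,y)\bigr].$$

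For $\omega=1$, the probability is $F(A,y)$. The ideal posterior of $\mathbf b_j$ given $(\mathbf y,\mathbf b_1,\dots,\mathbf b_{j-1})$ is a ratio of differences of such numbers. It can therefore be computed exactly in time $\operatorname{poly}(T,k)$. If the conditioning event has probability zero, take the posterior to be uniform.

*Binary channels.* Let $\hat{\mathbf b}_j$ be the more likely bit under this posterior, with ties broken by a fixed rule. Let $\mathbf r_j\le1/2$ be the posterior probability of the other bit. Define

$$\boldsymbol\beta_j=\lfloor\mathbf r_j\lceil\sqrt N\rceil\rfloor,\qquad\boldsymbol\epsilon_j=\mathbf b_j\oplus\hat{\mathbf b}_j.$$

In the ideal experiment, the conditional entropy in (12) equals $\mathbb E\,H_b(\mathbf r_j)$, and $H(\boldsymbol\epsilon_j|\boldsymbol\beta_j)=\mathbb E\,H_b(\mathbb E[\mathbf r_j|\boldsymbol\beta_j])$. Given $\boldsymbol\beta_j$, the value $\mathbf r_j$ lies in an interval of length at most $N^{-1/2}$. The two entropies thus differ by at most $H_b(N^{-1/2})=O(N^{-1/2+\alpha})$.

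Let $\mu_j$ be the distribution of $(\boldsymbol\beta_j,\boldsymbol\epsilon_j)$ in the actual experiment. It has $O(\sqrt N)$ possible values. From $\operatorname{poly}(k,N)$ samples we obtain estimates $\hat\mu_j$, all within distance $N^{-5}/k$ of $\mu_j$, with probability at least $1-2^{-N}$. Each $\hat\mu_j$ is then within $2N^{-5}$ of the ideal distribution, so its conditional entropy differs from the ideal one by $O(1/N)$.

The channel that sends a bit $a$ to $(\boldsymbol\beta,a\oplus\boldsymbol\epsilon)$, with $(\boldsymbol\beta,\boldsymbol\epsilon)\sim\hat\mu_j$, is a BMS channel of capacity $1-H(\boldsymbol\epsilon|\boldsymbol\beta)$. Construct a code of length $N$ for it, for each $j$. By (12), the dimensions add up to at least $NI(P,W)-O(kN^{1/2+\alpha})$.

*Encoding and decoding.* Write one codeword of the $j$th code in row $j$ of a $k\times N$ array, and add the dither. Map each column to an input as in the actual experiment. For a uniform dither, the resulting bits are uniform and independent of the codewords. In particular, the transmitted word is within distance $N\cdot N^{-5}$ of $P^N$.

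Decode the rows in order. For row $j$, compute $\boldsymbol\beta_j$ and $\hat{\mathbf b}_j$ in every column, using the rows already decoded, and remove the dither from $\hat{\mathbf b}_j$. With the true values of the earlier rows, the result is the $j$th codeword observed through i.i.d. noise of distribution $\mu_j$, independent of that codeword. A union bound over the first wrongly decoded row bounds the error probability by

$$k\bigl[\exp(-N^{\gamma/3})+N\cdot N^{-5}/k\bigr].$$

This is at most $N^{-3}$ when $N\ge(\log4b)^c$ and $c$ is large enough. The decoder computes $kN$ posteriors and decodes $k$ binary codes, which gives the stated running time. ∎
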